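\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\frI}{\mathrm{I}}
\DeclareMathOperator{\pow}{pow}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\dep}{dep}
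\DeclareMathOperator{\inter}{int}

\begin{document}

\title{\bfseries Poisson-Laguerre tessellations and random coverings:\\ exact conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Laguerre diagram of a spatially homogeneous Poisson point process in $\RR^d\times\RR$ with a general height measure. We give necessary and sufficient conditions, in terms of fractional integrals of this measure, for the diagram to be a tessellation, for its affine sections to be tessellations, and for the volume weighted typical cell of the dual model to exist. The main tool is a new covering theorem. For a Poisson process of homothetic copies of any convex body, the probability that an arbitrary compact set is not covered is comparable to a capacity of that set, with constants depending only on $d$. This extends Kahane's capacity criterion to all dimensions and all convex shapes.
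\end{abstract}

\tableofcontents

\section{Introduction}

Laguerre tessellations are a weighted version of Voronoi tessellations and a standard model for grain structures. Each point $x=(v,h)$ of a countable set $A\subset\RR^d\times\RR$ is a crystal which is born at the nucleus $v$ at time $h$ and reaches $w\in\RR^d$ at time
\[
\pow(w,x):=\|w-v\|^2+h .
\]
Its cell consists of the points that no other crystal reaches earlier. The cells with non-empty interior form the Laguerre diagram of $A$. This diagram need not cover the space, and it need not be locally finite.

Let $A$ be a Poisson point process with intensity measure $\mathrm{d}v\,\mu(\mathrm{d}h)$. For finite $\mu$ the diagram is a tessellation exactly under a moment condition, see \cite{LZ08} and also \cite{PS26}. Infinite measures appear in the $\beta$- and $\beta'$-models of \cite{GKT22}, whose sections were determined in \cite{GKT24}, and in the statistical work \cite{JJV25}. Analogues in curved spaces are studied in \cite{Sp26}.

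A general Euclidean theory for $\mu(\mathrm{d}h)=f(h)\dd h$ was developed by Gusakova and in Wolde-L\"ubke \cite{GW24}. They prove that the diagram is a tessellation, identify its sections, and describe the typical cell of its dual \cite[Theorems 3.3, 4.1 and 5.1]{GW24}. All three results, as well as the sequel \cite{GW26}, assume that $f$ is \emph{admissible}. This means, first, that the mean number $M(t)$ of crystals reaching the origin before time $t$ is finite. Second, if $f$ ceases to be locally integrable at a finite time $b$, then finiteness is required for $t<b$, together with
\begin{equation}\label{eq:F2}
M(b-1/n)\ge n^{\varepsilon}\qquad\text{for some $\varepsilon>0$ and all large $n$.}
\end{equation}
The result on the typical cell has a further integrability hypothesis, which is verified there for several families of functions.

In this article we replace these hypotheses by necessary and sufficient conditions, and we do not require a density. Let $S(t)$ be the mean surface area per unit volume of the freely growing crystals at time $t$. Up to constants, $M$ and $S$ are the fractional integrals of $\mu$ of orders $\frac d2+1$ and $\frac{d+1}2$. Finiteness of $M$ on $(-\infty,b)$ is necessary for the diagram to be a tessellation, and under this condition we prove the following:
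\begin{align*}
\text{the diagram is a tessellation}&\iff \textstyle\int^b e^{M}S^{-d}\dd M=\infty &&\text{(Theorem \ref{thm:exist})},\\
\text{its $\ell$-sections are tessellations}&\iff \textstyle\int^b e^{M}S^{-\ell}\dd M=\infty &&\text{(Theorem \ref{thm:section})}.
\end{align*}
When the diagram is a tessellation, its dual has a typical cell if and only if $\int^b e^{-M}S^{d}\dd M<\infty$ (Theorem \ref{thm:typical}). In particular the true threshold in \eqref{eq:F2} is $\frac d2\log n$. There are diagrams which are not tessellations although their hyperplane sections are, and there are tessellations whose dual has no typical cell. More generally, we characterize the compact sets over which the diagram is a locally finite covering, and we determine up to constants the tail of the time needed to cover any compact set (Theorem \ref{thm:compact}).

The difficulty lies in a random covering problem of the type posed by Dvoretzky and Mandelbrot. On the line it was solved by Shepp \cite{Sh72}. Kahane \cite{Ka90} showed that in dimension one a compact set is almost surely covered if and only if it has zero capacity; see \cite{AM26} for a recent extension. In higher dimensions he treated homothetic simplices and left balls and cubes open. Partial results for balls are in \cite{BE12,BJT17}. Recently Zhou \cite{Zh26} found the exact criterion for covering the \emph{whole torus} by \emph{balls}, by Poissonization and an extinction bound for the population of uncovered dyadic cells. This is the closest earlier result. The covering statement behind Theorem \ref{thm:exist} is its Euclidean Poisson counterpart, and we do not claim that special case as new.

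Our Theorem \ref{thm:cover} goes further in three respects: the target is \emph{any compact set}, the grain is \emph{any convex body}, and the conclusion is a \emph{two-sided estimate} of the probability, with constants depending only on $d$. We work with the Poisson model throughout. The theorem is a continuum analogue of Lyons' theorem on tree percolation \cite{Ly92}, and its proof does not use \cite{Zh26}. The lower bound is the classical second moment argument. For the upper bound we borrow from \cite{BPP95} the idea of ordering the leaves of a tree and estimating the energy of the first hit distribution; comparing Euclidean and dyadic energies is also standard \cite{Pe96}. The new step is Lemma \ref{lm:annuli}, which substitutes for the Markov property available on trees and on the line.

The paper is organized as follows. Section 2 contains notation and auxiliary facts. The covering theorem is proved in Section 3. In Section 4 we decide when the Laguerre diagram is a tessellation. Section 5 treats affine sections, and Section 6 treats the typical cell.

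\section{Preliminaries}

\subsection{Frequently used notation}

We write $\BB^d(r)$ for the closed ball of radius $r$ around the origin, $\kappa_d$ for the volume of the unit ball, and $\omega_d=d\kappa_d$. Lebesgue measure is denoted by $\lambda_d$ or $\Vol$, and $\Delta_d(y_1,\dots,y_{d+1})$ is the volume of $\conv(y_1,\dots,y_{d+1})$. We put $a_+=\max(a,0)$. The relation $X\asymp Y$ means $cY\le X\le CY$ for constants $0<c\le C<\infty$. The \emph{paraboloid with apex} $(w,p)$ is the set $\{x\in\RR^d\times\RR\colon \pow(w,x)=p\}$. The mapping theorem and the multivariate Mecke formula for Poisson processes can be found in \cite{LP}.

\subsection{Random tessellations}

A \emph{tessellation} is a locally finite covering of $\RR^d$ by convex polytopes with non-empty, pairwise disjoint interiors. It is \emph{normal} if it is face-to-face and each $k$-face lies in exactly $d+1-k$ cells \cite[Chapter 10]{SW}. All Poisson processes below are invariant under spatial translations and, being independent on disjoint regions, mixing. Hence an event invariant under all translations along a non-trivial subspace has probability $0$ or $1$.

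\subsection{Fractional integrals of measures}

\begin{definition}
A \emph{height measure} is a non-zero Borel measure $\mu$ on an interval $E=(-\infty,b)$, $b\le\infty$, which is finite on compact subsets of $E$ and satisfies $\mu((b-1,b))=\infty$ if $b<\infty$.
\end{definition}

The last requirement only normalizes $b$: if it fails, we extend $\mu$ by zero and take $b=\infty$. For $\alpha>0$ let
\[
(\frI^\alpha\mu)(t):=\frac1{\Gamma(\alpha)}\int_{(-\infty,t)}(t-h)^{\alpha-1}\mu(\mathrm{d}h).
\]
Identifying a function with the measure of which it is the density, we have $\frI^\alpha\frI^\beta\mu=\frI^{\alpha+\beta}\mu$ by Tonelli's theorem. We set
\begin{align*}
M(t)&:=\kappa_d\int_{(-\infty,t)}(t-h)^{\frac d2}\mu(\mathrm{d}h)=\pi^{\frac d2}(\frI^{\frac d2+1}\mu)(t),\\
S(t)&:=\omega_d\int_{(-\infty,t)}(t-h)^{\frac{d-1}2}\mu(\mathrm{d}h)=\omega_d\Gamma\big(\tfrac{d+1}2\big)(\frI^{\frac{d+1}2}\mu)(t),
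\end{align*}
and, as in \cite{GW24}, we consider the condition
\begin{equation}\tag{F1}\label{F1}
M(t)<\infty\quad\text{for all }t\in E.
\end{equation}
It holds if and only if $\int_{(-\infty,t]}(1+|h|)^{d/2}\mu(\mathrm{d}h)<\infty$ for one, equivalently every, $t\in E$. Under \eqref{F1} both $M$ and $S$ are finite and non-decreasing on $E$, and $M$ is locally absolutely continuous with $M'=\pi^{d/2}\frI^{d/2}\mu$. We then fix $t_0\in E$ with $M(t_0)>0$ and define
\[
\cJ_\ell:=\int_{t_0}^b e^{M(t)}S(t)^{-\ell}\dd M(t),\qquad \ell=1,\dots,d .
\]
Whether $\cJ_\ell$ is finite does not depend on $t_0$.

We also need a Blaschke--Petkantschin formula; versions for finite $\mu$ and for densities are used in \cite{La07} and \cite{GW24}. For $p\in\RR$ let $m_p$ be the image of the measure $\frac12(p-h)^{\frac d2-1}{\bf 1}(h<p)\,\mu(\mathrm{d}h)\dd u$ under $(h,u)\mapsto\sqrt{p-h}\,u$, where $\mathrm{d}u$ is surface measure on the unit sphere. If $\mu$ has density $f$, then $m_p(\mathrm{d}y)=f(p-\|y\|^2)\dd y$.

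\begin{lemma}\label{lm:BP}
For measurable $g\ge0$ on $(\RR^d\times E)^{d+1}$,
\[
\int g\dd(\lambda_d\otimes\mu)^{d+1}=2^dd!\int_{\RR^d}\int_\RR\int g\big((w+y_i,p-\|y_i\|^2)_{i=1}^{d+1}\big)\Delta_d(y)\,m_p^{d+1}(\mathrm{d}y)\dd p\dd w .
\]
\end{lemma}

\begin{proof}
Put $v_i=w+y_i$ and $h_i=p-\|v_i-w\|^2$. For fixed $v_i$, the gradient of $h_i$ in $(w,p)$ is $(2y_i,1)$. Hence $(w,p,y)\mapsto(v,h)$ has Jacobian $2^dd!\Delta_d(y)$. Substituting $y_i=\sqrt{p-h_i}\,u_i$ contributes the factors $\frac12(p-h_i)^{d/2-1}$. The composite map $(w,p,u,h)\mapsto(v,h)$ does not change $h$, so its Jacobian is that of $(w,p,u)\mapsto v$ for each fixed $h$. The latter map is a bijection from $\{p>\max_i h_i,\ \Delta_d(y)>0\}$ onto a set of full measure, because $d+1$ points with affinely independent nuclei lie on a unique paraboloid. We change variables for fixed $h$ and integrate with respect to $\mu^{d+1}$.
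\end{proof}

\subsection{Energy and capacity}

For a non-increasing function $\psi\colon[0,\infty)\to[0,\infty]$, a finite measure $\sigma$ on $\RR^d$ and a non-empty compact set $K$, define
\[
\cE_\psi(\sigma):=\iint e^{\psi(\|x-y\|)}\sigma(\mathrm{d}x)\sigma(\mathrm{d}y),\qquad
\Capa_\psi(K):=\sup_\sigma\frac1{\cE_\psi(\sigma)},
\]
where the supremum is over probability measures on $K$. Let $e_\sigma(s):=\sigma^{2}\{(x,y)\colon\|x-y\|\le s\}$.

\begin{lemma}\label{lm:grid}
\begin{itemize}
\item[(a)] For a grid of half-open cubes $Q$ of side length $a$ and any $t>0$,
\[
(2\lceil t/a\rceil+1)^{-d}\,e_\sigma(t)\le\sum_Q\sigma(Q)^2\le e_\sigma(a\sqrt d).
\]
\item[(b)] For $q\ge1$ put $c(q):=(2\lceil q\sqrt d\rceil+1)^d$. Then $e_\sigma(qs)\le c(q)e_\sigma(s)$ for all $s\ge0$, and $\cE_{\psi(\cdot/q)}(\sigma)\le c(q)\cE_\psi(\sigma)$.
\item[(c)] $\Capa_\psi([0,1]^d)=0$ if and only if $\int_0^1s^{d-1}e^{\psi(s)}\dd s=\infty$.
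\end{itemize}
\end{lemma}

\begin{proof}
Points at distance at most $t$ lie in cubes whose indices differ by at most $\lceil t/a\rceil$ in each coordinate, and $2\sigma(Q)\sigma(Q')\le\sigma(Q)^2+\sigma(Q')^2$. This gives the first inequality in (a); the second is clear. Taking $a=s/\sqrt d$ gives the first claim in (b). The second follows by writing $e^\psi$ as the integral of the indicators of its superlevel sets, which are intervals starting at $0$.

If the integral in (c) is finite, Lebesgue measure on the cube has finite energy. Conversely, by (a) and the Cauchy--Schwarz inequality, every probability measure on $[0,1]^d$ satisfies $e_\sigma(s)\ge cs^d$ for $s\le1$, with $c=c_d>0$. Integrating over superlevel sets again gives $\cE_\psi(\sigma)\ge c\int_0^1s^{d-1}e^{\psi(s)}\dd s$.
\end{proof}

\section{Random coverings of compact sets}

\subsection{Main result: capacity estimate for the uncovered set}

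Let $G\subset\RR^d$ be an open convex set with $\inter\BB^d(1)\subseteq G\subseteq\BB^d(d)$. By John's theorem, the interior of every convex body has an affine image of this form. Let $\vartheta$ be a Borel measure on $(0,\infty)$ such that
\[
\psi(s):=\Vol(G)\int(r-s)_+^d\,\vartheta(\mathrm{d}r)
\]
is finite for all $s>0$. The value $\psi(0)$ may be infinite. Let $\xi$ be a Poisson point process on $\RR^d\times(0,\infty)$ with intensity measure $\lambda_d\otimes\vartheta$. We call $v+rG$ the \emph{grain} of $(v,r)\in\xi$, and we consider the closed set
\[
F:=\RR^d\setminus\bigcup_{(v,r)\in\xi}(v+rG).
\]

\begin{theorem}\label{thm:cover}
There are constants $0<c_d\le C_d<\infty$, depending only on $d$, such that for every non-empty compact $K\subset\RR^d$,
\[
c_d\Capa_\psi(K)\le\PP(F\cap K\ne\emptyset)\le C_d\Capa_\psi(K).
\]
In particular, $K$ is almost surely covered if and only if $\Capa_\psi(K)=0$.
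\end{theorem}

\begin{remark}
The kernel traditionally used in covering problems is $e^{\Phi(x-y)}$, where $\Phi(z):=\int\Vol(rG\cap(rG+z))\,\vartheta(\mathrm{d}r)$. We show below that
\begin{equation}\label{eq:overlap}
\psi(\|z\|)\le\Phi(z)\le\psi\big(\|z\|/(2d^2)\big).
\end{equation}
By Lemma \ref{lm:grid}(b), the theorem therefore also holds with this kernel.
\end{remark}

\subsection{Proofs}

Let $\|z\|_G:=\inf\{r>0\colon z\in rG\}$. This function is subadditive and at most $\|z\|$. The \emph{depth} of the grain $(v,r)$ at $x$ is
\[
\dep_x(v,r):=r-\|x-v\|_G .
\]
A grain contains $x$ if and only if $\dep_x>0$, and it contains $x+\BB^d(s)$ if $\dep_x>s$. The number of grains with $\dep_x>s$ is Poisson distributed with mean $\psi(s)$.

For $r>s$ we have $(r-s/2)^d-(r-s)^d\ge\frac s2(r-s/2)^{d-1}\ge2^{-d}sr^{d-1}$. Hence
\begin{equation}\label{eq:slope}
\Vol(G)\int_{(s,\infty)}r^{d-1}\vartheta(\mathrm{d}r)\le\frac{2^d}{s}\big(\psi(s/2)-\psi(s)\big),\qquad s>0.
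\end{equation}

For $\delta>0$, replace each $r$ by $r-\delta$ and discard the grains with $r\le\delta$. The result is a process of the same kind, with the bounded function $\psi(\cdot+\delta)$ in place of $\psi$. Its uncovered set $F_\delta$ contains $F+\BB^d(\delta)$ and decreases to $F$ as $\delta\downarrow0$.

\begin{proof}[Proof of \eqref{eq:overlap} and of the lower bound in Theorem \ref{thm:cover}]
If $r>\|z\|$, then $rG\cap(rG+z)$ contains $(r-\|z\|)G$. This gives the first inequality in \eqref{eq:overlap}. For a unit vector $u$, the volume of $G\cap(G+tu)$ is the integral of $(\text{chord length}-t)_+$ over the lines parallel to $u$. It is thus convex in $t\ge0$, and it vanishes at $t=2d$. Together with Bernoulli's inequality this yields
\[
\Vol(rG\cap(rG+z))\le\Vol(G)\,r^d\Big(1-\frac{\|z\|}{2dr}\Big)_+\le\Vol(G)\Big(r-\frac{\|z\|}{2d^2}\Big)_+^d,
\]
which proves the second inequality.

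Let $\sigma$ be a probability measure on $K$. We have $\PP(x\in F_\delta)=e^{-\psi(\delta)}$ and $\PP(x,y\in F_\delta)\le e^{-2\psi(\delta)+\Phi(x-y)}$. By the Cauchy--Schwarz inequality, \eqref{eq:overlap} and Lemma \ref{lm:grid}(b),
\[
\PP(F_\delta\cap K\ne\emptyset)\ge\frac{(\EE\,\sigma(F_\delta))^2}{\EE\,\sigma(F_\delta)^2}\ge\frac1{c(2d^2)\,\cE_\psi(\sigma)} .
\]
Since $K$ is compact, the left side tends to $\PP(F\cap K\neq\emptyset)$ as $\delta\downarrow0$.
\end{proof}

The upper bound rests on the next lemma. The events in it are disjoint, and the lemma says that their probabilities still have a bounded sum when each is conditioned on a different event, namely on the absence of grains with $\dep_x>R_i$.

\begin{lemma}\label{lm:annuli}
Assume $\psi(0)<\infty$. Let $x\in\RR^d$, $\Lambda>1$ and $R_1>\rho_1\ge R_2>\rho_2\ge\dots\ge R_n>\rho_n\ge0$, with $\psi(\rho_i)-\psi(R_i)\le\log\Lambda$ for all $i$. Let $H_1,\dots,H_n$ be non-empty finite sets with
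\[
H_i\subseteq\{y\colon 4d\rho_i<\|y-x\|\le R_i\}.
\]
Put $p_i:=\PP(F\cap H_i\ne\emptyset,\ F\cap H_j=\emptyset\text{ for all }j<i)$. Then
\[
\sum_{i=1}^ne^{\psi(R_i)}p_i\le1+d\,2^{d+1}\log\Lambda .
\]
\end{lemma}

\begin{proof}
Let $A_i$ be the event that $H_i$ is not covered by the grains with $\dep_x\le0$. Let $\tau$ be the least $i$ for which $A_i$ occurs, with $\tau=\infty$ if there is none. Further, let $\zeta_i$ be the least $j<i$ such that $H_j$ meets a grain with $0<\dep_x\le R_i$, with $\zeta_i=i$ if there is none.

Suppose that the event defining $p_i$ occurs. Then $A_i$ occurs, and no grain has $\dep_x>R_i$, since such a grain would cover $H_i$. For $j<\zeta_i$, the set $H_j$ is covered but meets no grain with $\dep_x>0$, so $A_j$ fails. Thus $\tau\ge\zeta_i$. The grains with depth in $(-\infty,0]$, in $(0,R_i]$ and in $(R_i,\infty)$ form three independent processes. Therefore
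\begin{equation}\label{eq:split}
e^{\psi(R_i)}p_i\le\sum_{l=0}^{i-1}\PP(\zeta_i=i-l)\,\PP(A_i,\ \tau\ge i-l).
\end{equation}

Let $l\ge1$ and $j=i-l$, so that $\rho_j\ge R_i>0$. A grain has diameter at most $2dr$. If it contains $x$ and meets $H_j$, then $r>2\rho_j$. Bounding a probability by a mean number of grains and using \eqref{eq:slope} with $s=2\rho_j$, we get
\begin{align*}
\PP(\zeta_i=j)&\le\Vol(G)\int_{(2\rho_j,\infty)}\big(r^d-(r-R_i)^d\big)\vartheta(\mathrm{d}r)\\
&\le dR_i\Vol(G)\int_{(2\rho_j,\infty)}r^{d-1}\vartheta(\mathrm{d}r)
\le d\,2^{d-1}\frac{R_i}{\rho_j}\big(\psi(\rho_j)-\psi(2\rho_j)\big).
\end{align*}
Since each $H_k$ is non-empty, $\rho_k<R_k/4$. It follows that $\psi(\rho_j)-\psi(2\rho_j)\le\log\Lambda$ and $R_i\le4^{1-l}R_{j+1}\le4^{1-l}\rho_j$. Hence
\begin{equation}\label{eq:zeta}
\PP(\zeta_i=i-l)\le d\,2^{d-1}4^{1-l}\log\Lambda,\qquad l\ge1 .
\end{equation}

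Finally, if $A_i$ occurs and $\tau\ge i-l$, then $\tau\le i\le\tau+l$. In every realization this holds for at most $l+1$ indices $i$, so
\[
\sum_{i=1}^n\PP(A_i,\ \tau\ge i-l)\le l+1 .
\]
We sum \eqref{eq:split} over $i$, bound $\PP(\zeta_i=i)$ by $1$, and use \eqref{eq:zeta} together with $\sum_{l\ge1}(l+1)4^{1-l}<4$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:cover}]
Put $u:=\PP(F\cap K\ne\emptyset)$; we may assume $u>0$. In Steps 1--3 we suppose that $K$ is finite and $\psi(0)<\infty$.

\medskip
\emph{Step 1: the first hit measure and the scales.} After a translation, $K\subset[0,\infty)^d$. Order the $2^d$ children of every half-open dyadic cube. Compare two points of $K$ by the children containing them in their smallest common dyadic cube. This defines a total order $\prec$ on $K$ in which $K\cap Q$ is an interval for every dyadic cube $Q$. Let
\[
\sigma(\{x\}):=\PP(x\text{ is the first point of }F\cap K),\qquad x\in K.
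\]
Then $\sigma(K)=u$. We shall prove that $\cE_\psi(\sigma)\le C_du$. The probability measure $\sigma/u$ then has energy at most $C_d/u$, which is the claim.

With $c(\cdot)$ from Lemma \ref{lm:grid}, put
\[
c_1:=c(2),\qquad c_2:=c(4d),\qquad\Lambda:=4c_1c_2,\qquad N:=\lfloor\psi(0)/\log\Lambda\rfloor .
\]
The function $\psi$ is continuous and decreases to $0$. So there are $s_1>\dots>s_N\ge0$ with $e^{\psi(s_m)}=\Lambda^m$. Then $e^{\psi(s)}\le\Lambda+\sum_{m=1}^N\Lambda^{m+1}{\bf 1}(s\le s_m)$ for all $s\ge0$, and hence
\begin{equation}\label{eq:energy}
\cE_\psi(\sigma)\le\Lambda u^2+\Lambda\sum_{m=1}^Na_m,\qquad a_m:=\Lambda^me_\sigma(s_m).
\end{equation}
If $N=0$ we are done, so let $N\ge1$. The set $F$ can meet $x+\BB^d(s_N)$ only if no grain has $\dep_x>s_N$. Thus $\sigma(x+\BB^d(s_N))\le\Lambda^{-N}$ for every $x$, which gives
\begin{equation}\label{eq:last}
a_N\le u .
\end{equation}

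\medskip
\emph{Step 2: a pointwise bound.} For $x\in K$ and $m<N$, let $Q_m(x)$ be the dyadic cube containing $x$ with diameter in $(s_m/2,s_m]$, and let
\[
H_m(x):=\{y\in K\cap Q_m(x)\colon y\prec x,\ \|y-x\|>4ds_{m+1}\}.
\]
Let $j<m$ and $y\in H_j(x)$. Then $\|y-x\|>s_m$, so $y\notin Q_m(x)$. Since $y\prec x$ and $K\cap Q_m(x)$ is an interval containing $x$, the point $y$ precedes every point of $H_m(x)$. Consequently
\[
\sigma(H_m(x))\le\PP\big(F\cap H_m(x)\ne\emptyset,\ F\cap H_j(x)=\emptyset\text{ for all }j<m\big).
\]
We apply Lemma \ref{lm:annuli} to those $H_m(x)$ that are non-empty, with outer radii $s_m$ and inner parameters $s_{m+1}$. This gives
\begin{equation}\label{eq:potential}
\sum_{m<N}\Lambda^m\sigma(H_m(x))\le c_3:=1+d\,2^{d+1}\log\Lambda,\qquad x\in K.
\end{equation}

\medskip
\emph{Step 3: the energy bound.} Let $m<N$. The cubes $Q_m(x)$ belong to one grid, of side length greater than $s_m/(2\sqrt d)$. By Lemma \ref{lm:grid}(a) and symmetry,
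\begin{align*}
e_\sigma(s_m)\le c_1\sum_Q\sigma(Q)^2&\le2c_1\int\sigma\big(\{y\in K\cap Q_m(x)\colon y\preceq x\}\big)\,\sigma(\mathrm{d}x)\\
&\le2c_1\int\sigma(H_m(x))\,\sigma(\mathrm{d}x)+2c_1e_\sigma(4ds_{m+1}).
\end{align*}
By Lemma \ref{lm:grid}(b), the last term is at most $2c_1c_2e_\sigma(s_{m+1})=\frac12\Lambda e_\sigma(s_{m+1})$. Multiplying by $\Lambda^m$, we obtain
\[
a_m\le2c_1\int\Lambda^m\sigma(H_m(x))\,\sigma(\mathrm{d}x)+\tfrac12a_{m+1}.
\]
Summing over $m<N$ and using \eqref{eq:last} and \eqref{eq:potential} gives
\[
\sum_{m=1}^Na_m\le u+2c_1c_3u+\frac12\sum_{m=1}^Na_m .
\]
By \eqref{eq:energy}, $\cE_\psi(\sigma)\le C_du$ with $C_d:=\Lambda(3+4c_1c_3)$.

\medskip
\emph{Step 4: the general case.} Let $K_\delta\subseteq K$ be a finite set with $K\subseteq K_\delta+\BB^d(\delta)$. If $F$ meets $K$, then $F_\delta$ meets $K_\delta$. Steps 1--3, applied to $F_\delta$ and $K_\delta$, give a probability measure $\sigma_\delta$ on $K$ with $\cE_{\psi(\cdot+\delta)}(\sigma_\delta)\le C_d/u$. Let $\sigma_0$ be a weak limit of $\sigma_\delta$ along a sequence $\delta\downarrow0$. For fixed $\varepsilon>0$, the function $\psi(\cdot+\varepsilon)$ is bounded and continuous, and it is at most $\psi(\cdot+\delta)$ for $\delta\le\varepsilon$. Hence $\cE_{\psi(\cdot+\varepsilon)}(\sigma_0)\le C_d/u$. Monotone convergence as $\varepsilon\downarrow0$ yields $\cE_\psi(\sigma_0)\le C_d/u$.
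\end{proof}

\section{Construction of Poisson-Laguerre tessellations}

\subsection{Definition of the Poisson-Laguerre diagram}

Let $\mu$ be a height measure, and let $\eta$ be a Poisson point process on $\RR^d\times E$ with intensity measure $\lambda_d\otimes\mu$. The time at which $w$ is covered and the cell of $x\in\eta$ are
\[
T(w):=\inf_{x\in\eta}\pow(w,x),\qquad C(x):=\{w\in\RR^d\colon\pow(w,x)=T(w)\}.
\]
Each $C(x)$ is closed and convex. The diagram $\cL_d(\mu)$ consists of the cells with non-empty interior. Its \emph{singular set} $\Sigma$ consists of the points that have no neighbourhood covered by finitely many cells of $\cL_d(\mu)$. For finite $t\le b$ put
\[
\psi_t(s):=\kappa_d\int_{(-\infty,t)}\big(\sqrt{t-h}-s\big)_+^d\,\mu(\mathrm{d}h),\qquad s\ge0,
\]
and let $\psi_b\equiv\infty$ if $b=\infty$. In both cases $\psi_t\uparrow\psi_b$ as $t\uparrow b$. Since $(r-s)_+^2\le(r^2-s^2)_+$, we have
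\begin{equation}\label{eq:psiM}
\psi_t(s)\le M(t-s^2).
\end{equation}

\subsection{Main results: existence and the singular set}

\begin{theorem}\label{thm:exist}
If \eqref{F1} holds and $\cJ_d=\infty$, then $\cL_d(\mu)$ is almost surely a normal tessellation. Otherwise it is almost surely not a tessellation. Under \eqref{F1}, the condition $\cJ_d=\infty$ is equivalent to
\begin{equation}\label{eq:shepp}
\int_0^1s^{d-1}e^{\psi_b(s)}\dd s=\infty,
\end{equation}
and so it is automatic if $b=\infty$.
\end{theorem}

The next theorem locates the failure when the diagram is not a tessellation. Its first part is also of interest for admissible densities.

\begin{theorem}\label{thm:compact}
Assume \eqref{F1}, and let $K\subset\RR^d$ be non-empty and compact. For every finite $t\le b$,
\[
c_d\Capa_{\psi_t}(K)\le\PP\big(T(w)\ge t\text{ for some }w\in K\big)\le C_d\Capa_{\psi_t}(K).
\]
Moreover, almost surely $T\le b$ and $\Sigma=\{T=b\}$. Hence $\PP(\Sigma\cap K\ne\emptyset)\asymp\Capa_{\psi_b}(K)$, with the same constants.
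\end{theorem}

The following consequence can be compared directly with \eqref{eq:F2}, which forces $\Theta=\infty$.

\begin{corollary}\label{cor:log}
Assume \eqref{F1} and $b<\infty$, and let $\Theta:=\limsup_{u\downarrow0}M(b-u)/\log(1/u)$. Then $\cL_d(\mu)$ is almost surely a tessellation if $\Theta>d/2$, and almost surely not a tessellation if $\Theta<d/2$.
\end{corollary}

\begin{example}[The endpoint of the $\beta'$-family]\label{ex:critical}
The $\beta'$-model has density proportional to $(-h)^{-\beta}$ with $\beta>\frac d2+1$. We look at the excluded exponent $\beta=\frac d2+1$. Let $b=0$, $a>0$ and $\theta\in\RR$, and let $\mu$ have density
\[
f(-x)=\frac{g(x)}{2\kappa_d\,x^{d/2+1}}\,{\bf 1}(0<x<x_0),\qquad g(x):=a+\frac{2\theta}{\log(1/x)},
\]
where $x_0<1$ is so small that $g\ge a/2$ on $(0,x_0)$. The integral $\int_u^\infty(1-(1-u/x)^{d/2})\,x^{-1}\dd x$ is finite and does not depend on $u$. Hence, as $u\downarrow0$,
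\begin{align*}
M(-u)&=\frac12\int_u^{x_0}\Big(1-\frac ux\Big)^{\frac d2}\frac{g(x)}x\dd x=\frac a2\log\frac1u+\theta\log\log\frac1u+O(1),\\
S(-u)&=\frac d2\int_u^{x_0}\Big(1-\frac ux\Big)^{\frac{d-1}2}\frac{g(x)}{x^{3/2}}\dd x\asymp u^{-1/2}.
\end{align*}
None of these densities satisfies \eqref{eq:F2}. At $t=-u$ we have $e^MS^{-\ell}\asymp u^{(\ell-a)/2}M^\theta$ and $M\asymp\log(1/u)$, so
\begin{equation}\label{eq:example}
\cJ_\ell=\infty\iff a>\ell,\quad\text{or}\quad a=\ell\text{ and }\theta\ge-1 .
\end{equation}
Taking $\ell=d$ decides when $\cL_d(\mu)$ is a tessellation. For $\theta=0$ the same computation gives $\psi_0(s)=a\log(1/s)+O(1)$ as $s\downarrow0$. In this case $\Sigma$ meets $K$ with positive probability exactly when $K$ has positive Riesz capacity of order $a$.
\end{example}

\subsection{Proofs}

We first describe the local geometry of the diagram.

\begin{lemma}\label{lm:local}
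Assume \eqref{F1}. Almost surely the following statements hold.
\begin{itemize}
\item[(a)] $T\le b$ everywhere, and all cells are bounded.
\item[(b)] If $T(w)<b$, then $w$ lies in $m$ cells for some $1\le m\le d+1$, and their nuclei $v_1,\dots,v_m$ are affinely independent. Some neighbourhood of $w$ meets no other cell, and in it the $i$-th cell coincides with $w+\{z\colon\langle z,v_i\rangle\ge\langle z,v_j\rangle\text{ for all }j\}$. In particular these cells have non-empty interior.
\item[(c)] $\Sigma=\{T=b\}$.
\item[(d)] If $\Sigma=\emptyset$, then $\cL_d(\mu)$ is a normal tessellation.
\end{itemize}
\end{lemma}

\begin{proof}
Hyperplanes in the spatial coordinate and paraboloids are null sets for $\lambda_d\otimes\mu$. By the Mecke formula, almost surely any $d+1$ nuclei are affinely independent and no $d+2$ points lie on one paraboloid. If $b<\infty$, then the Mecke formula and Lemma \ref{lm:BP} also show that almost surely no $d+1$ points lie on a paraboloid with apex at height exactly $b$.

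(a) If $b<\infty$, the nuclei with heights in $(b-1,b)$ are dense, which gives $T\le b$. An unbounded cell with nucleus $v$ contains a ray, of direction $z$ say, and this forces $\langle v'-v,z\rangle\le0$ for all nuclei $v'$. That is impossible, since the nuclei contain a homogeneous Poisson process and so their convex hull is $\RR^d$.

(b) For $t<b$ and $R>0$, the mean number of $x\in\eta$ with $\pow(\cdot,x)\le t$ somewhere on $\BB^d(R)$ is
\[
\kappa_d\int_{(-\infty,t]}\big(R+\sqrt{t-h}\big)^d\mu(\mathrm{d}h)<\infty .
\]
So almost surely this number is finite for all such $t$ and $R$. If $T(w)<t<b$, then $T<t$ near $w$ by upper semicontinuity. Hence only finitely many points compete near $w$. On a smaller neighbourhood only the points $x_i=(v_i,h_i)$ with $\pow(w,x_i)=T(w)$ remain. They lie on one paraboloid, so there are at most $d+1$ of them. The description of the cells follows from
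\begin{equation}\label{eq:expand}
\pow(w+z,x_i)=T(w)+\|z\|^2+2\langle z,w-v_i\rangle .
\end{equation}

(c) By (b), $\Sigma\subseteq\{T=b\}$. Suppose that $T(w)=b<\infty$ and that a neighbourhood of $w$ is covered by cells $C(x_1),\dots,C(x_n)$. Since cells are closed, we may assume that each contains $w$. Then the $x_i$ lie on the paraboloid with apex $(w,b)$, so $n\le d$. Choose $z\ne0$ with $\langle z,w-v_i\rangle\ge0$ for all $i$: take $z$ orthogonal to $n-1$ of these vectors and adjust its sign. By \eqref{eq:expand}, $T(w+\varepsilon z)>b$ for small $\varepsilon>0$. This contradicts (a).

(d) By (a)--(c), the cells form a locally finite covering by bounded, locally polyhedral convex sets, that is, by polytopes. The hyperplane $\{\pow(\cdot,x)=\pow(\cdot,x')\}$ separates $C(x)$ from $C(x')$ and meets both in $C(x)\cap C(x')$. So the covering is a face-to-face tessellation. By (b), a point lying in exactly $m$ cells is in the relative interior of a face of dimension $d+1-m$, which is normality.
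\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compact}]
The set $\{T\ge t\}$ is the complement of the union of the open balls with centre $v$ and radius $\sqrt{t-h}$, where $(v,h)\in\eta$ and $h<t$. By \eqref{eq:psiM} and \eqref{F1}, $\psi_t(s)<\infty$ for $s>0$. We apply Theorem \ref{thm:cover} with $G$ the open unit ball and $\vartheta$ the image of $\mu|_{(-\infty,t)}$ under $h\mapsto\sqrt{t-h}$. The remaining claims follow from Lemma \ref{lm:local}. If $b=\infty$, then $\Sigma=\emptyset$ and $\Capa_{\psi_b}(K)=0$.
\end{proof}

The next lemma translates the covering condition into fractional integrals.

\begin{lemma}\label{lm:analytic}
Under \eqref{F1}, $\cJ_d<\infty$ if and only if $\int_0^1s^{d-1}e^{\psi_b(s)}\dd s<\infty$.
\end{lemma}

\begin{proof}
For $0<s\le s_0:=1/S(t_0)$ define the non-increasing function
\[
V(s):=\sup\{M(t)\colon t<b,\ S(t)\le1/s\}.
\]
For $t\ge t_0$ we have $S(t)^{-d}=d\int_0^{s_0}s^{d-1}{\bf 1}(S(t)\le1/s)\dd s$. Since $S$ is monotone and $M$ is continuous, Tonelli's theorem gives
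\begin{equation}\label{eq:JV}
\cJ_d=d\int_0^{s_0}s^{d-1}\big(e^{V(s)}-e^{M(t_0)}\big)\dd s .
\end{equation}
The inequality $(r-s)_+^d\ge r^d-dsr^{d-1}$ yields $\psi_b(s)\ge\psi_t(s)\ge M(t)-sS(t)$ for $t<b$. Hence $V\le\psi_b+1$, which proves the ``if'' part.

Now assume $\cJ_d<\infty$. Put $A:=d(d+1)2^d$ and choose $j_0\ge0$ with $2^{-j_0}\le As_0$. Fix $t<b$ and consider
\[
z_j:=2^{-jd}\exp\big(\psi_t(2^{-j})\big),\qquad j\ge j_0 .
\]
This sequence is summable, because $\psi_t\le M(t)<\infty$. Call $j$ \emph{slow} if $\psi_t(2^{-j-1})-\psi_t(2^{-j})\le d+1$. If $j$ is not slow, then $z_j\le z_{j+1}/2$. Therefore $\sum_jz_j\le2\sum_{j\text{ slow}}z_j$.

Let $j$ be slow and $s=2^{-j}$. By \eqref{eq:slope},
\[
S(t-s^2)\le d\kappa_d\int_{(-\infty,t-s^2)}(t-h)^{\frac{d-1}2}\mu(\mathrm{d}h)\le\frac As .
\]
With \eqref{eq:psiM} this gives $\psi_t(s)\le M(t-s^2)\le V(s/A)$. Consequently
\[
\sum_{j\ge j_0}2^{-jd}e^{\psi_t(2^{-j})}\le2\sum_{j\ge j_0}2^{-jd}e^{V(2^{-j}/A)} .
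\]
The right side does not depend on $t$, and it is finite by \eqref{eq:JV} and the monotonicity of $V$. Letting $t\uparrow b$ gives $\sum_{j\ge j_0}2^{-jd}e^{\psi_b(2^{-j})}<\infty$. Since $\psi_b$ is monotone, the integral is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
If \eqref{F1} fails, then $\psi_{-n}(n)=\infty$ for all large integers $n$. So almost surely, for each such $n$, some $x\in\eta$ satisfies $\pow(\cdot,x)<-n$ on all of $\BB^d(n)$. Thus $T\equiv-\infty$ and every cell is empty.

Assume \eqref{F1}. Lemma \ref{lm:analytic} gives the equivalence of $\cJ_d=\infty$ and \eqref{eq:shepp}. A tessellation has an empty singular set, so by Lemma \ref{lm:local}(d) it remains to decide whether $\Sigma=\emptyset$. By Theorem \ref{thm:compact} and Lemma \ref{lm:grid}(c), $\PP(\Sigma\cap[0,1]^d\ne\emptyset)=0$ if and only if \eqref{eq:shepp} holds. In that case $\Sigma=\emptyset$ almost surely, by stationarity. Otherwise the invariant event $\{\Sigma\ne\emptyset\}$ has positive probability, and hence probability one.
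\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:log}]
If $\Theta<d/2$, the integral in \eqref{eq:shepp} is finite by \eqref{eq:psiM}. Conversely, suppose that it is finite. By monotonicity, $\psi_b(s)\le d\log(1/s)+O(1)$ as $s\downarrow0$. For $0<\varepsilon<1$ and $r>s$ we have $r-\varepsilon s\ge(1-\varepsilon)r$, so $M(b-s^2)\le(1-\varepsilon)^{-d}\psi_b(\varepsilon s)$. This gives $\Theta\le(1-\varepsilon)^{-d}d/2$, and hence $\Theta\le d/2$.
\end{proof}

\section{Affine sections of Poisson-Laguerre tessellations}

Let $L\subset\RR^d$ be an affine subspace of dimension $\ell\in\{1,\dots,d-1\}$. We write $\cL_d(\mu)\cap L$ for the collection of those sets $C\cap L$, $C\in\cL_d(\mu)$, that have non-empty interior in $L$. The next theorem extends \cite[Theorem 4.1]{GW24}. It does not assume that $\cL_d(\mu)$ is a tessellation. The projection used in the proof goes back to \cite{GKT24}.

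\begin{theorem}\label{thm:section}
Assume \eqref{F1}, and let $\mu_\ell$ be the measure on $E$ with density $\pi^{\frac{d-\ell}2}\frI^{\frac{d-\ell}2}\mu$.
\begin{itemize}
\item[(a)] If $M(t)\to\infty$ as $t\uparrow b$, then $\mu_\ell$ is a height measure and, up to isometry,
\[
\cL_d(\mu)\cap L\overset d=\cL_\ell(\mu_\ell).
\]
\item[(b)] If $\cJ_\ell=\infty$, then $\cL_d(\mu)\cap L$ is almost surely a normal tessellation of $L$. If $\cJ_\ell<\infty$, it is almost surely not a tessellation.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Write $v'$ for the orthogonal projection of $v$ onto $L$, and map $x=(v,h)$ to $x'=(v',h+\|v-v'\|^2)$. Then $\pow(w,x')=\pow(w,x)$ for $w\in L$. Let $\eta'$ consist of the image points of height less than $b$. By the mapping theorem and polar coordinates in the orthogonal complement of $L$, this is a Poisson process on $L\times E$ with intensity measure $\lambda_\ell\otimes\mu_\ell$. The semigroup property gives, on $E$,
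\begin{equation}\label{eq:invariance}
\pi^{\frac\ell2}\frI^{\frac\ell2+1}\mu_\ell=M,\qquad\frI^{\frac{\ell+1}2}\mu_\ell=\pi^{\frac{d-\ell}2}\frI^{\frac{d+1}2}\mu .
\end{equation}
So $\mu_\ell$ is non-zero, finite on compact subsets of $E$, and satisfies \eqref{F1} in dimension $\ell$. If $b<\infty$, then $\mu_\ell((b-1,b))=\infty$, since otherwise the first identity would make $M$ bounded on $E$. Thus $\mu_\ell$ is a height measure.

Let $T'$ be the covering time for $\eta'$. On $L$ we have $T\le T'\le b$, by Lemma \ref{lm:local}(a) in dimension $\ell$. Discarded points have power at least $b$ on $L$, so $T'=T$ wherever $T<b$. Hence $T'=T$ on $L$. It follows that the cell of a retained point $x'$ is $C(x)\cap L$. For a discarded point, $C(x)\cap L\subseteq\{w\in L\colon\pow(w,x)\le b\}$ has at most one element.

It remains to check that $C(x)\in\cL_d(\mu)$ whenever $C(x)\cap L$ has non-empty interior in $L$. Such a set is not contained in the sphere $\{\pow(\cdot,x)=b\}$, so it contains a point with $T<b$. Lemma \ref{lm:local}(b) then shows that $C(x)$ has non-empty interior. Thus $\cL_d(\mu)\cap L$ is almost surely the Laguerre diagram of $\eta'$.

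(b) Suppose that $M$ is unbounded on $E$. By \eqref{eq:invariance}, the measure $\mu_\ell$ has the same function $M$ as $\mu$ and, up to a constant factor, the same function $S$. The claim follows from (a) and Theorem \ref{thm:exist} in dimension $\ell$.

Suppose that $M$ is bounded on $E$. Then $b<\infty$ and $\cJ_\ell<\infty$, and each point lies in $\Sigma$ with probability $e^{-M(b)}>0$. By Fubini's theorem and the zero-one law, $\Sigma\cap L$ almost surely has positive $\ell$-dimensional measure. Each of the countably many cells meets $\Sigma\cap L$ in a subset of a sphere of $L$, which is a null set. So the cells do not cover $L$.
\end{proof}

\begin{remark}
In Example \ref{ex:critical} take $\theta=0$ and $\ell\le a<\ell+1$. By \eqref{eq:example}, the section by a fixed subspace of dimension at most $\ell$ is almost surely a tessellation. The diagram itself, and its sections of higher dimension, almost surely are not.
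\end{remark}

\section{Typical cell of the dual Poisson-Laguerre tessellation}

\subsection{Definition of the weighted typical cell}

Let $d\ge2$, and assume \eqref{F1} and $\cJ_d=\infty$. For a vertex $z$ of $\cL_d(\mu)$, let $D(z)$ be the simplex spanned by the nuclei of the $d+1$ cells containing $z$. These simplices are the cells of the dual model. Following \cite[Section 5.1]{GW24}, for $\nu\in\RR$ we consider the measure
\[
\QQ_\nu(\cdot):=\EE\sum_{z\text{ vertex}}{\bf 1}(z\in[0,1]^d)\,{\bf 1}(D(z)-z\in\cdot)\Vol(D(z))^\nu
\]
and its total mass $\alpha(\mu,\nu)$. The \emph{$\nu$-weighted typical cell} exists if $0<\alpha(\mu,\nu)<\infty$, and its distribution is then $\QQ_\nu/\alpha(\mu,\nu)$. The value $\nu=0$ gives the ordinary typical cell, and $\alpha(\mu,0)$ is the intensity of dual cells.

\subsection{Main result: existence and distribution}

\begin{theorem}\label{thm:typical}
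For every $\nu\in\RR$,
\begin{equation}\label{eq:typical}
\QQ_\nu(\cdot)=\frac{2^d}{d+1}\int_Ee^{-M(p)}\int{\bf 1}(\conv(y_1,\dots,y_{d+1})\in\cdot)\,\Delta_d(y)^{\nu+1}\,m_p^{d+1}(\mathrm{d}y)\dd p .
\end{equation}
For $\nu\ge-1$ we have, with constants depending only on $d$ and $\nu$,
\begin{equation}\label{eq:alpha}
\alpha(\mu,\nu)\asymp\int_Ee^{-M}\big(\frI^{\frac{d+\nu+1}2}\mu\big)^d\dd M .
\end{equation}
So the $\nu$-weighted typical cell exists if and only if this integral is finite. In particular, the typical cell exists if and only if $\int_Ee^{-M}S^d\dd M<\infty$.
\end{theorem}

\begin{remark}
For admissible densities, \eqref{eq:typical} is \cite[Theorem 5.1]{GW24}, and its proof is the same. The prefactor stated there has $2^{d+1}$ in place of $2^d$, a difference that cancels on normalization. The upper bound in \eqref{eq:alpha} is the estimate of \cite[Theorem 5.2]{GW24}. What is added here is the larger class of measures and the matching lower bound.
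\end{remark}

\begin{example}
In Example \ref{ex:critical} with $a=d$ we have $e^{-M}S^d\asymp M^{-\theta}$ near $b=0$. There are therefore three regimes. For $\theta<-1$ the diagram is not a tessellation. For $-1\le\theta\le1$ it is a normal tessellation, but the intensity of dual cells is infinite and there is no typical cell. For $\theta>1$ it is a normal tessellation and the typical cell exists.
\end{example}

\subsection{Proof}

\begin{proof}[Proof of Theorem \ref{thm:typical}]
The vertices of $\cL_d(\mu)$ are the spatial coordinates $w$ of the apexes $(w,p)$ of those paraboloids that pass through $d+1$ points of $\eta$ and have no point of $\eta$ strictly below them. For a fixed apex, the probability that no point lies below is $e^{-M(p)}$. This vanishes for $p\ge b$, since $\cJ_d=\infty$ forces $M$ to be unbounded on $E$. Each vertex corresponds to $(d+1)!$ ordered tuples. The Mecke formula and Lemma \ref{lm:BP} now give \eqref{eq:typical}. As $d\ge2$, the measure $m_p$ vanishes on hyperplanes, so degenerate simplices do not contribute.

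Put $q:=\nu+1\ge0$, and let $\Delta^{(i)}$ be the volume of the simplex in which $y_i$ is replaced by $0$. The signed volume is affine in each vertex, and the barycentric coordinates of $0$ sum to one. Hence
\[
\Delta^{(1)}\le\max\{\Delta_d(y_1,y_2,\dots),\Delta_d(-y_1,y_2,\dots)\},\qquad\Delta_d(y)\le\sum_{i=1}^{d+1}\Delta^{(i)} .
\]
Since $m_p$ is symmetric, it follows that
\[
\tfrac12W(p)\le\int\Delta_d^q\dd m_p^{d+1}\le(d+1)^{q+1}W(p),\qquad W(p):=\int(\Delta^{(1)})^q\dd m_p^{d+1}.
\]
Now $d!\,\Delta^{(1)}=|\det(y_2,\dots,y_{d+1})|$ is homogeneous in each argument, and $m_p$ is rotation invariant. Therefore
\[
W(p)=c_{d,q}\,m_p(\RR^d)\Big(\int\|y\|^q\,m_p(\mathrm{d}y)\Big)^d
\]
with a constant $c_{d,q}\in(0,\infty)$. By the definition of $m_p$,
\[
\int\|y\|^q\,m_p(\mathrm{d}y)=\frac{\omega_d}2\,\Gamma\Big(\frac{d+q}2\Big)\big(\frI^{\frac{d+q}2}\mu\big)(p),
\]
and the case $q=0$ gives $m_p(\RR^d)=M'(p)$ for almost all $p\in E$. Inserting this into \eqref{eq:typical} proves \eqref{eq:alpha}. The integral in \eqref{eq:alpha} is positive because $\mu\ne0$.
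\end{proof}

\end{document}
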